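# The threshold for jigsaw percolation on arbitrary networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study jigsaw percolation when one graph is an arbitrary connected graph $G$ and the other is $G(n,p)$. For every $G$, we prove that the probability of percolation is at most a constant times the expected number of vertices from which the puzzle can be assembled one piece at a time at density $(1+\varepsilon)p$. This expectation is expressed through site percolation on $G$. Under mild conditions the threshold is sharp and lies where the expectation equals $1$. The conditions hold for all bounded-degree graphs and all vertex-transitive graphs of degree $n^{o(1)}$. For preferential attachment and hyperbolic random graphs we show that the threshold is coarse, and we determine the limiting probability of percolation.

## 1. Introduction

### 1.1. Motivation and history

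Brummitt, Chatterjee, Dey and Sivakoff [5] proposed jigsaw percolation in order to ask which social networks are able to solve a puzzle. A red graph and a blue graph share a vertex set. Starting from singletons, two clusters merge whenever edges of both colours join them, and the process *percolates* if a single cluster remains. One colour records acquaintance and the other compatibility of pieces, but their roles are symmetric.

Suppose that the blue graph is $G(n,p)$. It was shown in [5] that for every connected red graph and $p\ge(\pi^2/6+\varepsilon)/\ln n$, the process percolates with high probability (*whp*). Gravner and Sivakoff [10] proved that this is sharp for the cycle. They also proved that whp it does not percolate if the red graph has maximum degree $\Delta$ and $p\le 1/(30\Delta\ln n)$. They found the order of the threshold for several vertex-transitive graphs and expected sharpness under general conditions, but left it open even for the two-dimensional torus.

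For two random graphs, the order of the threshold was found by Bollobás, Riordan, Slivken and Smith [4], with extensions in [2, 7]. Cooley, Kapetanopoulos and Makai then found the constant.

**Theorem 1.1** ([8]). *Let the two graphs be independent copies of $G(n,p_1)$ and $G(n,p_2)$. If $p_1p_2\le\frac{1-\varepsilon}{4n\ln n}$, then whp the process does not percolate. If $p_1p_2\ge\frac{1+\varepsilon}{4n\ln n}$ and $p_1,p_2\ge\frac{\ln n}{n}$, then it percolates whp, conditioned on both graphs being connected.*

Their proof counts pairs of spanning trees, and depends on both graphs being homogeneous. They asked for the threshold when the social network is a preferential attachment graph or a hyperbolic random graph.

### 1.2. Main theorems

Let the red graph $G$ be any connected graph on a set $V$ of $n\ge2$ vertices, with maximum degree $\Delta$. Let the blue graph be $G(n,p)$, and let $\Pi(p)$ be the probability of percolation. Asymptotic statements refer to sequences of graphs with $n\to\infty$.

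The *closure* $\langle A\rangle$ of a set $A$ is obtained by repeatedly adding one vertex which has a red and a blue neighbour in the current set. A vertex $v$ is a *seed* if $\langle v\rangle=V$. This is the local process of [10], and if there is a seed then the jigsaw process percolates. Let $\theta_v(p)$ be the probability that $v$ is a seed, and set
$$\Lambda(p)=\sum_{v\in V}\theta_v(p).$$
Define $p_*=p_*(G)$ by $\Lambda(p_*)=1$.

These quantities belong to site percolation on $G$. Give the vertices independent uniform weights in $[0,1]$, and let $\mathcal K_v(q)$ be the component of $v$ among $v$ and the vertices of weight at most $q$. Then
$$\theta_v(p)=\mathbb P\Big[\,\big|\mathcal K_v\big(1-(1-p)^i\big)\big|>i\ \text{ for all }1\le i<n\Big].\tag{1.1}$$

Our main result assumes nothing about the structure of $G$.

**Theorem 1.2.** *Let $\varepsilon>0$.*

1. *There is a constant $K=K(\varepsilon)$ such that, for every connected graph $G$ and all $\frac{\ln n}{2n}\le p\le\frac1{1+\varepsilon}$,*
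$$\Pi(p)\le K\,\Lambda\big((1+\varepsilon)p\big).$$
2. *If $p\to0$ and $p^6\Lambda(p)\to\infty$, then at density $(1+\varepsilon)p$ there is whp a seed.*

For $p<\frac{\ln n}{2n}$ the blue graph is whp disconnected, so little is lost by excluding this range. In most cases the two statements meet.

**Theorem 1.3.** *Let $\varepsilon>0$ and suppose that $p_*\Delta\to0$.*

1. *At density $(1-\varepsilon)p_*$, whp the process does not percolate.*
2. *Suppose also that $p_*\Delta\ln(1/p_*)\to0$, or that $G$ has vertex connectivity $\omega(\ln n)$. Then at density $(1+\varepsilon)p_*$ there is whp a seed, and so the process percolates.*

**Corollary 1.4.**

1. *The threshold is sharp and lies at $p_*$ for all connected graphs with $\Delta=o(\ln n/\ln\ln n)$, all connected regular graphs of degree $\exp(o(\sqrt{\ln n}))$, and all connected vertex-transitive graphs of degree $n^{o(1)}$.*
2. *For every $G$, if $p\le\frac{1-\varepsilon}{4\Delta\ln n}$ then whp the process does not percolate.*

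By Theorem 1.1, the constant $1/4$ is best possible. Thus binomial random graphs are asymptotically the best puzzle solvers of their maximum degree. The adjacent-edge process of [5, 10] lies between growth from a seed and the jigsaw process, so all our results on percolation hold for it too.

The assumption $p_*\Delta\to0$ cannot simply be removed, and power-law networks behave differently. Let $\rho(x)$ be the survival probability of a Poisson branching process of mean $x$. Let $\Gamma_0=0$, and let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate $1$ on $(0,\infty)$. The two models below are defined in Section 5.

**Theorem 1.5.** *Fix $c>0$, and consider either of the following.*

1. *$G$ is the preferential attachment graph with $m\ge2$ edges per vertex, $p=cn^{-1/2}$, and $\zeta_i=2\sqrt m\,\big(\sqrt{\Gamma_{mi}}-\sqrt{\Gamma_{m(i-1)}}\big)$.*
2. *$G$ is the central component of the hyperbolic random graph with parameters $\alpha\in(\frac12,1)$ and $\nu>0$, $p=cn^{-1/(2\alpha)}$, and $\zeta_i=\frac{4\alpha\nu}{\pi(2\alpha-1)}\Gamma_i^{-1/(2\alpha)}$.*

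*Then the probability of percolation tends to*
$$1-\mathbb E\prod_{i\ge1}\big(1-\rho(c\zeta_i)\big).$$

The limit lies in $(0,1)$ for every $c$, so the threshold is coarse. This answers the question of [8] for a binomial random puzzle.

### 1.3. Proof strategy

The main difficulty is to show that merges between non-trivial clusters, in whatever pattern, are worth no more than a factor $1+\varepsilon$ in $p$. Counting alone cannot show this, because the cost of passing a bottleneck in $G$ may be far below exponential in the size of the cluster.

We therefore use a coupling. While running the jigsaw process, we record for each vertex how many pairs had to be examined before it first joined a cluster. These numbers form one site percolation configuration, which is shared by all clusters. A single cluster of size $\Omega(1/p)$ can then retrace the growth of the others, backwards if necessary, with the help of a bounded number of extra edges for each $1/p$ vertices that it gains.

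Applied to small subgraphs, the same coupling gives a counting theorem (Theorem 3.4). This theorem handles clusters before they reach size $\Omega(1/p)$.

The labels we use follow Sellke's construction for epidemics [14]. Site percolation already appears in the upper bounds of [10]. We also use the doubling argument of Aizenman and Lebowitz [1], a domination argument in the style of Liggett, Schonmann and Stacey [13], and the tree counts of [4, 8].

### 1.4. The jigsaw process

The process starts from the partition into singletons. As long as two parts are joined by a red and a blue edge, they are merged. The final partition does not depend on the order of merges. A set is *percolating* if the process percolates on the two graphs which it induces.

The words *adjacent*, *neighbour* and *connected* refer to the red graph unless we say otherwise. We write $N[A]$ for the closed neighbourhood of $A$, $\partial A=N[A]\setminus A$, and $N^j[v]$ for the ball of radius $j$ about $v$. A set is *closed* if it equals its closure.

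### 1.5. Paper overview

Section 2 contains preliminaries. The subcritical statements are proved in Section 3, and the supercritical ones in Section 4. Section 5 treats power-law networks, and Section 6 lists open problems.

## 2. Preliminaries

From now on the blue graph has *rate* $p$, meaning edge probability $1-e^{-p}$. *Sprinkling* at rate $p'$ means adding an independent blue graph of that rate; rates add. Since $\varepsilon$ is arbitrary, this change of parameter does not affect our statements.

The letters $K$ and $c$ denote positive constants, which may change from line to line and never depend on $G$ or $p$. We use Harris's inequality and standard facts about $G(n,p)$ freely [12].

Ordering $V$ from $v$ so that all initial segments are connected gives, as in [5],
$$\theta_v(p)\ge\prod_{i\ge1}(1-e^{-pi})\ge e^{-\pi^2/(6p)}.$$
Hence $p_*=O(1/\ln n)$, and in Theorem 1.2(1) we may assume that $p$ is small.

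The *exploration* from $A$ keeps a current set $C$, initially $A$. It repeatedly reveals the first unrevealed pair between $C$ and $\partial C$. If the pair is blue, its outer endpoint is added to $C$. The exploration ends at $\langle A\rangle$.

A *label* is a random variable $\xi$ with $\mathbb P[\xi>s]=e^{-ps}$. Give each vertex $x$ an independent label $\xi_x$. We may declare the $i$-th pair revealed at $x$ to be blue if and only if $\xi_x\le i$. Thus $\langle A\rangle$ is distributed as the closure of $A$ under the *rule* "add $x\in\partial C$ if $\xi_x\le|C|$".

This proves (1.1). Indeed, if the closure of $v$ has size $i$, then it is the component of $v$ in $\{v\}\cup\{x:\xi_x\le i\}$. Conversely, if that component has at most $i$ vertices, then it contains the closure.

It also gives $\theta_v\le(1-e^{-pn})^{n-1}$, so
$$p_*\ge(1-o(1))\ln n/n.\tag{2.1}$$

**Lemma 2.1.** *Let $P$ be a set of pairs. Give each vertex independent labels $\xi^1_x,\dots,\xi^r_x$, and let the functions $\ell^i_x(C)\ge0$ be non-decreasing in $C$. Consider the rule that adds $x\in\partial C$ if $\xi_x^i\le\ell_x^i(C)$ for some $i$, or if a blue pair of $P$ joins $x$ to $C$. Its closure has the same law as the closure under the rule $\xi_x\le\ell_x(C)$, where*
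$$\ell_x(C)=\sum_i\ell^i_x(C)+|\{z\in C:xz\in P\}|.$$

*Proof.* Examine the vertices of $\partial C$ one at a time. Suppose that $x$ was last rejected when the current set was $C^-$. Under either rule, $x$ is now accepted with conditional probability $1-e^{-p(\ell_x(C)-\ell_x(C^-))}$. If $x$ has not been examined before, read $\ell_x(C^-)$ as $0$. ∎

**Lemma 2.2.** *Let $0<\gamma\le\frac12$. Consider a history of the exploration from a vertex which has $|C|=k$ and at most $(1-\gamma)k/p$ revealed pairs. It is at least $\frac12e^{\gamma^2k/2}$ times as likely at rate $(1+\gamma)p$ as at rate $p$.*

*Proof.* If $R$ pairs were revealed, then the likelihood ratio is
$$\left(\frac{e^{(1+\gamma)p}-1}{e^p-1}\right)^{k-1}e^{-\gamma pR}\ge(1+\gamma)^{k-1}e^{-\gamma(1-\gamma)k}.$$
Now use $\ln(1+\gamma)\ge\gamma-\gamma^2/2$. ∎

Suppose that $p\ge1/n$ and $p\Delta\to0$. Apply Lemma 2.2 when the exploration reaches size $\lfloor1/(2p(\Delta+1))\rfloor$. The probability of continuing to $V$ is increasing in the rate, so for fixed $\gamma$,
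$$\Lambda\big((1+\gamma)p\big)\ge e^{c/(p\Delta)}\Lambda(p).\tag{2.2}$$

The next lemma is a mass transport argument.

**Lemma 2.3.** *For every graph, vertex $x$ and integer $k$, we have $\sum_v\mathbb P[x\in\langle v\rangle,\ |\langle v\rangle|=k]\le k$.*

*Proof.* The closure of $v$ does not depend on $\xi_v$. If it has size $k$ and $\xi_v\le k$, then it is a component of $\{z:\xi_z\le k\}$. So $(1-e^{-pk})$ times the sum is at most $k\,\mathbb P[\xi_x\le k]$. ∎

## 3. Subcritical case: Proof of Theorem 1.2(1)

### 3.1. Outline

In Section 3.2 we order the merges, and identify a *core* from which the final cluster grows. Section 3.3 contains the coupling, which bounds the probability that a given set meets the core. We deduce the counting theorem in Section 3.4. In Section 3.5 we reduce the early growth to a single merge, and then remove that merge. Section 3.6 combines these steps.

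### 3.2. The ordered process

Call a set *big* if it has at least $p^{-2/3}$ vertices. Two disjoint sets are *compatible* if they are adjacent, and either a blue edge joins them or both are big. A set is *assembled* if it is a singleton or the union of two compatible assembled sets.

The closure of an assembled set is assembled. Following the larger part at each split shows that an assembled set of size at least $s$ has an assembled subset of size in $[s,2s]$.

Sprinkling at rate $\beta p$ joins two given big sets except with probability $\exp(-\beta p^{-1/3})$. Hence for fixed $\beta>0$, small $p$ and $|A|\le2/p$,
$$\mathbb P_p[A\text{ is assembled}]\le2\,\mathbb P_{(1+\beta)p}[A\text{ is percolating}].\tag{3.1}$$

The *ordered process* starts from singletons and repeats the following step for as long as possible.

> Among pairs of adjacent clusters that have not yet been compared, choose one for which the size of the larger cluster is least. This size is the *order* of the step. Compare the two clusters, and merge them if a blue edge joins them. Then, as long as the new cluster is big and is adjacent to another big cluster, merge these as well.

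Ties are broken by a fixed rule. The orders are non-decreasing, since any new pair involves a cluster larger than the current order. If the jigsaw process percolates, then the ordered process ends with $V$.

Suppose that it ends with $V$ after $T$ steps, and put $L_T=V$. If $L_\tau$ was created in step $\tau$, let $L_{\tau-1}$ be the larger of the two clusters compared in that step. Otherwise let $L_{\tau-1}=L_\tau$. By backward induction, step $\tau$ has order at most $|L_{\tau-1}|$.

Fix $\delta\in(0,\frac12)$, put $t=\lceil\delta/p\rceil$, and assume that $n\ge t$. The *core* $L$ is $L_\tau$ for the last step $\tau$ of order less than $t$. It is assembled and has size at least $t$. Moreover,
$$\text{if step $\tau$ has order at least $t$, then }L\subset L_{\tau-1}\text{ and the order is at most }|L_{\tau-1}|.\tag{3.2}$$
If the ordered process does not end with $V$, put $L=\emptyset$.

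### 3.3. Large clusters

A *state* $(A,F)$ consists of a connected set $A$ and a set $F$ of pairs between $A$ and $\partial A$. For $x\notin A$, let $F_x$ be the number of pairs of $F$ containing $x$. Let $\mathbb P_{A,F}$ denote probability conditioned on no pair of $F$ being blue, and on any given blue graph inside $A$.

**Proposition 3.1.** *Fix $\varepsilon,\delta\in(0,\frac12)$ and let $p$ be small. Given a state $(A,F)$, write $\|C\|=|C|+\max(t-|A|,0)$. Then*
$$\mathbb P_{A,F}[A\cap L\ne\emptyset]\le K\exp\big(\varepsilon ne^{-3pn}\big)\ \mathbb P\big[\text{the closure of $A$ under }\xi_x\le(1+\varepsilon)\|C\|-F_x\text{ is }V\big].$$

For the proof, let $\eta>0$ be small in terms of $\varepsilon$ and $\delta$, and set
$$\gamma=\varepsilon/6,\qquad m=\lfloor\gamma t\rfloor,\qquad\sigma=1-e^{-pm},\qquad d=\lfloor\eta/p\rfloor,\qquad b=\eta^{-1/4}.$$
Note that $\sigma$ is bounded below independently of $\eta$, and that $\|C\|\ge t$ whenever $C\supset A$.

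#### 3.3.1. Zones and atoms

We first isolate the dense parts of $G$. While some vertex has at least $d$ unassigned neighbours, assign $d$ of them to a new *cell*, and call that vertex the *centre* of the cell. Let $Y$ consist of the assigned vertices and all vertices with at least $d$ assigned neighbours. The components of $G[Y]$ are *zones*, and the vertices outside $Y$ are *free*.

When the construction stops, every vertex has fewer than $d$ unassigned neighbours. This gives the following facts.

- A free vertex has fewer than $2d$ neighbours. A vertex in a zone has fewer than $d$ neighbours outside it.
- A cell and its centre lie in one zone. Every vertex of a zone is within distance $2$ of a centre in $G[Y]$.
- At least half of the vertices of each zone are assigned, by double counting edges.

A pair is *fixed* if it lies in $F$, inside $A$, or inside a zone. Condition on all fixed pairs, and let $\varphi_x(C)$ be the number of fixed pairs between $x$ and $C$.

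An *atom* is a free vertex, or a component of the blue graph induced on a zone. It is *large* if it has more than $b$ vertices, and *small* otherwise.

For each couple of adjacent small atoms not lying in a common zone, reveal the non-fixed pairs between them. If one of these is blue, *mark* both atoms. An atom belongs to at most $2db$ couples, and each couple is marked independently with probability at most $pb^2$.

**Claim 3.2.** *There is a coupling with a set $M_0$, containing each vertex independently with probability $\sigma$, such that $M_0$ meets every marked atom.*

*Proof.* Flag all marked atoms, and also flag each atom independently with probability $\sigma/2$. Fix an atom $Q$, and condition on which other atoms are flagged.

Outside $Q$, marking a couple $\{Q,Q'\}$ has the same effect as flagging $Q'$ at random. So this couple is marked with conditional probability at most $(2/\sigma)(e^{pb^2}-1)\le4pb^2/\sigma$. Hence $Q$ is flagged with conditional probability at most $\sigma/2+8\eta^{1/4}/\sigma\le\sigma$.

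The flagged atoms are therefore dominated by an independent selection of atoms with probability $\sigma$. ∎

#### 3.3.2. Extracting the labels

Give each vertex two further independent labels $\xi_x$ and $\psi_x$. We now run the ordered process, generating the remaining pairs as they are needed.

Each atom, with its vertices, is *lit* or *dark*. Initially the lit atoms are those which are large, are marked, or meet $A$. We maintain two properties.

- Every cluster either consists of lit vertices or lies inside one dark atom. We call it lit or dark accordingly.
- No pair known to be blue joins a dark atom to a vertex outside it.

When two dark clusters are compared, all pairs between them are already known, so they can merge only if they lie in the same atom. When two lit clusters are compared, we use fresh randomness.

When a dark cluster $D$ is compared with a lit cluster $B$, we reveal the unknown pairs $xz$ with $x\in D$ and $z\in B$ one at a time. Each of these is a *test of $x$ against $B$*. At the first blue pair we stop and light the atom containing $D$.

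The first $m$ tests of $x$ against clusters that are not big use the label $\psi_x$. All other tests of $x$ use $\xi_x$. The $i$-th test that uses a given label is blue if and only if that label is at most $i$.

This generates the blue graph with the correct law. Big clusters are always lit, so both properties are preserved. At most one atom is lit in each step. Put
$$M=M_0\cup\{x:\psi_x\le m\}.$$

#### 3.3.3. Growth with gifts and loans

Condition on everything so far, and suppose that $A\cap L\neq\emptyset$. Let $W$ be a new random set containing each vertex independently with probability $\sigma$. We grow a set $C$ from $A$ to $V$, adding one vertex $x\in\partial C$ at a time. There are three kinds of addition.

- A *regular* addition requires that $x\in M\cup W$, or that $x$ has a fixed blue edge to $C$, or that $\xi_x\le\|C\|-\varphi_x(C)+m$.
- A *loan* requires that $x$ lies in a large atom.
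- A *gift* requires nothing.

As soon as $|C|\ge p^{-2}$, we interrupt whatever we are doing and add all remaining vertices as *final gifts*. Until then we repeat the first applicable operation below.

**(G1)** If $N[C]$ meets a zone $Z$ that has not been opened, we *open* it. Choose $y_Z\in C$ and $z\in Z\cap N[y_Z]$. Order the cells of $Z$ so that each centre is within distance $5$ in $G[Z]$ of $z$ or of an earlier centre. For each cell in turn, reach its centre along such a path using at most $6$ gifts, and then add the vertices of $W$ in the cell.

The operation *fails* if a cell that we process has fewer than $\sigma d/2$ vertices in $W$. It also fails if it is completed and some unassigned vertex of $Z$ has no assigned neighbour in $W$. If it is completed without failing, then every vertex of $Z$ has a neighbour that lies in $A$ or was added during the opening.

**(G2)** If some vertex can be added as a loan, or regularly without looking at $W$, we add it.

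**(G3)** Otherwise, if $C\ne V$, we apply the following claim.

**Claim 3.3.** *In case (G3), except with probability $\exp(-p^{-1/4})$, we can either add $m/2$ vertices or make $N[C]$ meet an unopened zone. This uses at most $b+1$ gifts, and all other additions are regular. The set $W$ is examined only at free vertices, and these lie in $N[C]$ afterwards.*

*Proof.* Let $C_0$ be the current set. Every zone meeting $N[C_0]$ is contained in $N[C_0]$. Since (G2) does not apply, both $C_0$ and $\partial C_0$ are unions of atoms, and all atoms in $\partial C_0$ were initially dark.

The final cluster $V$ is lit, so there is a first step $\tau$ in which an atom $Q\subset\partial C_0$ is lit. Before that step, every lit cluster is either contained in $C_0$ or disjoint from $N[C_0]$. In particular, if $L\subset L_{\tau-1}$ then $L_{\tau-1}\subset C_0$, because $L$ meets $A$. By (3.2), all steps up to and including $\tau$ have order at most $\|C_0\|$.

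Call a cluster *remote* if it is present and lit at some time before step $\tau$, has size at most $\|C_0\|$, and is disjoint from $N[C_0]$. Call a free vertex $y$ of a remote cluster *blocked* if $y\notin M$ and $\xi_y>\|C_0\|$. An *obstacle* is a vertex of a remote cluster that is blocked or lies in a zone; such a zone is unopened.

A free vertex outside $N[C_0]$ lies in no fixed pair. So if a remote cluster is adjacent to the current set, regular additions along paths in it will either add all of it or bring one of its obstacles into $N[C]$. If that obstacle lies in a zone, we are done. We assume below that this does not happen.

*Starting.* Let $x\in Q$ be the vertex whose test succeeded in step $\tau$. Since $x\notin M$, the test used $\xi_x$. Since (G2) does not apply, $x$ was tested more than $\|C_0\|-\varphi_x(C_0)+m$ times. At most $|C_0|-\varphi_x(C_0)$ of these tests involved vertices of $C_0$. So more than $m$ were against remote clusters adjacent to $Q$.

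Any two clusters are nested or disjoint, so we obtain disjoint remote clusters adjacent to $Q$ of total size more than $m$. Add $Q$ as gifts. If these clusters contain no obstacle, add them all and stop. Otherwise walk to a blocked vertex and add it as one more gift.

*Blocked vertices.* Let $y$ be blocked. It was initially dark, and it was lit in some step $\tau(y)<\tau$, after more than $\|C_0\|$ tests that used $\xi_y$. We claim that $y$ was tested more than $m$ times against clusters that are not big.

If not, then all tests using $\xi_y$ were against big clusters, including the successful one. In step $\tau(y)$ the vertex $y$ then joined a big cluster, which merged with all big clusters adjacent to $y$. The result has more than $\|C_0\|$ vertices, but it is contained in a remote cluster. This is a contradiction.

Clusters against which $y$ was tested are adjacent to $y$, so they are not contained in $C_0$, and hence are remote. Thus $y$ is adjacent to disjoint remote clusters of total size more than $m$. Each has size less than $p^{-2/3}$ and was lit before step $\tau(y)$.

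*Walking backwards.* Suppose that we have just added the blocked vertex $y$, and consider these clusters. If those without obstacles have total size at least $m/2$, add them and stop.

Otherwise, walk to a blocked vertex in each of the others. This gives at least $mp^{2/3}/2$ blocked vertices in $\partial C$, lit in distinct steps before $\tau(y)$. Examine them in decreasing order of these steps until one is found in $W$. Add it, and repeat with this vertex in place of $y$.

No vertex is examined twice during the walk, since the lighting steps strictly decrease. Free vertices examined in earlier operations lie in $N[C_0]$, so they do not recur. Hence each repetition fails with probability at most $(1-\sigma)^{mp^{2/3}/2}=\exp(-\Omega(p^{-1/3}))$. Each adds a new vertex, so $m/2$ repetitions suffice. ∎

The set $W$ is unexamined on a zone until that zone is opened. Each successfully processed cell contributes at least $\sigma d/2$ vertices to $C$. So only $O(1/p)$ cells are processed, and a zone that is opened completely has $O(p^{-2})$ vertices. By Chernoff's bound and Claim 3.3, with probability at least $1/2$ no operation fails. Condition on such an outcome.

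For $s\ge t$, at most $2s/(\sigma d)+1$ cells are started while $\|C\|<s$, and each zone contains a cell. Claim 3.3 is applied at most $2s/m+2s/(\sigma d)+2$ times in this period. Therefore
$$\text{while }\|C\|<s,\text{ at most }\tfrac{4ps}{\sigma\eta}+1\text{ zones are opened and at most }K(ps)^2\text{ gifts are made.}\tag{3.3}$$
For $s>p^{-2}$ the bound on gifts is trivial, because then $s\le(ps)^2$.

#### 3.3.4. Paying for gifts and loans

Let $\chi_x$ be new independent labels. Let $C'$ be the closure of $A$ under the rule that adds $x\in\partial C$ if $x\in M\cup W$, or $x$ has a fixed blue edge to $C$, or
$$\xi_x\le(1+2\gamma)\|C\|-\varphi_x(C),\qquad\text{or}\qquad\chi_x\le\gamma\|C\|.$$
We show that $C'=V$ with reasonable probability over $\chi$.

First we record, for each vertex $x$, a set $\mathcal D(x)$ of large atoms on which it depends.

- For $x\in A$, let $\mathcal D(x)=\emptyset$.
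- If $x$ was added while opening $Z$, let $\mathcal D(x)=\mathcal D(y_Z)$.
- If $x\in Z$ was added later and is not a final gift, let $\mathcal D(x)$ be $\mathcal D(y_Z)$ together with the atom of $x$, if that atom is large.
- In all other cases, let $\mathcal D(x)=\mathcal D(y)$ for some earlier neighbour $y$.

By induction, $|\mathcal D(x)|$ is at most the number of zones opened so far.

Put $s_j=2^j\|A\|$, and let $J$ be the last index with $s_J\le\|V\|$. For $j<J$, let $S_j$ be the growing set at the moment when $\|C\|=2s_j$. Let $S_J=V$.

A large atom is *$j$-paid* if it contains a vertex with $\chi_x\le\gamma s_j/2$. A vertex $x$ is *$j$-lost* if some atom of $\mathcal D(x)$ is not $j$-paid. Consider three events.

- **(E1)** For every $j$, each gift $x$ made when $s_j\le\|C\|<2s_j$ has $\chi_x\le\gamma s_j/2$.
- **(E2)** For every $j\le J$, at most $\gamma s_j/2$ vertices of $S_j$ are $j$-lost.
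- **(E3)** Every large atom is $J$-paid.

We have $ps_j\ge2^j\delta$. So by (3.3),
$$\mathbb P[\mathrm{E1}]\ge\prod_j\big(1-e^{-\gamma ps_j/2}\big)^{4K(ps_j)^2}\ge c.$$
By (3.3) and Markov's inequality, (E2) fails with probability at most
$$\sum_j\frac4\gamma\Big(\frac{8ps_j}{\sigma\eta}+1\Big)e^{-\gamma ps_jb/2},$$
which is at most $1/2$ for small $\eta$, since $b=\eta^{-1/4}$. Finally $s_J>n/2$ and $pn\ge\delta$, so for small $\eta$,
$$\mathbb P[\mathrm{E3}]\ge\big(1-e^{-\gamma pnb/4}\big)^n\ge\exp\big(-\varepsilon ne^{-3pn}\big).$$
All three events are decreasing in $\chi$. By Harris's inequality they hold together with probability at least $c\exp(-\varepsilon ne^{-3pn})$.

Assume that they hold, and suppose that $\|C'\|\ge s_j/2$, as is true for $j=0$. We show, in order of addition, that each $x\in S_j$ which is not $j$-lost lies in $C'$.

By the definition of $\mathcal D$ and induction, $x\in N[C']$. If $x\in Z$ was added after the opening of $Z$ and is not a final gift, then all vertices of that opening lie in $C'$, so $Z\subset N[C']$. We now check each kind of addition.

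- A gift is accepted by (E1). A vertex of $M\cup W$ is accepted by definition.
- If $x$ was a loan, then its atom is $j$-paid and lies in $N[C']$. The atom is connected by fixed blue edges, so it lies in $C'$.
- If $x$ used a fixed blue edge to $x'$, then $x'$ is in the same atom and $\mathcal D(x')\subset\mathcal D(x)$. So $x'\in C'$, and $x$ is accepted.
- Otherwise $\xi_x\le\|C\|-\varphi_x(C)+m$, where $C$ is the set to which $x$ was added. By induction and (E2), $|C\setminus C'|\le\gamma s_j/2\le\gamma\|C'\|$. Also $m\le\gamma\|C'\|$. Hence $\xi_x\le(1+2\gamma)\|C'\|-\varphi_x(C')$.

For $j<J$ it follows that $\|C'\|\ge2s_j-\gamma s_j/2\ge s_{j+1}/2$. By (E3) no vertex is $J$-lost, so $C'=V$.

Removing the conditioning, we have shown that
$$\mathbb P[C'=V]\ge c\exp\big(-\varepsilon ne^{-3pn}\big)\,\mathbb P_{A,F}[A\cap L\ne\emptyset].$$
The set $C'$ depends only on the blue edges inside zones and on $M_0,W,\psi,\xi,\chi$, and these are independent. Membership of each of $M_0$, $W$ and $\{\psi\le m\}$ is equivalent to a label being at most $m$.

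Apply Lemma 2.1, with $P$ the set of pairs that lie inside zones but neither in $F$ nor inside $A$. It shows that $C'$ is distributed as the closure under $\xi_x\le(1+3\gamma)\|C\|+3m-F_x$. This bound is at most $(1+\varepsilon)\|C\|-F_x$, which proves Proposition 3.1. ∎

### 3.4. Bounding configurations

Let $T(G)$ be the number of blue spanning trees with which the process percolates. Let $S(G)$ be the number of those that have a seed. Any percolating blue graph contains a tree of the first kind, and any blue graph with a seed contains one of the second.

**Theorem 3.4.** *Uniformly over connected graphs $G$ on $k$ vertices, $T(G)\le e^{o(k)}S(G)$.*

*Proof.* Fix a small $\beta>0$ and let $k$ be large. We use Proposition 3.1 with $p=\beta/k$, $\varepsilon=\beta$ and $\delta=\beta^2$, so that $t=\lceil\beta k\rceil$.

The blue graph equals a given spanning tree with probability at least $p^{k-1}e^{-pk^2/2}$. Hence $\Pi(p)\ge T(G)p^{k-1}e^{-\beta k}$.

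If the process percolates, then $L$ contains an assembled set $A$ of size $a\in[t,2t]$. Fix a connected set $A$ of this size and a vertex $u\in A$. By (3.1) and Cayley's formula,
$$\mathbb P_p[A\text{ is assembled}]\le2(2pa)^{a-1}\le2(4e)^a(a-1)!\,(p/2)^{a-1}\le2(4e)^a\,\mathbb P_p[u\text{ is a seed of }G[A]].$$
Proposition 3.1 with $F=\emptyset$ bounds the conditional probability that $A$ meets $L$ by $Ke^{\beta k}\,\mathbb P_{(1+\beta)p}[\langle A\rangle=V]$. Moreover,
$$\mathbb P_p[u\text{ is a seed of }G[A]]\ \mathbb P_{(1+\beta)p}[\langle A\rangle=V]\le\theta_u((1+\beta)p)\le S(G)((1+\beta)p)^{k-1}.$$
Summing over $A$ gives
$$T(G)\le Ke^{3\beta k}(4e)^{2t}\sum_{a\le2t}\binom ka\,S(G)\le Ke^{O(\beta\ln(1/\beta))k}S(G).\qquad∎$$

### 3.5. Small clusters

For the rest of Section 3, fix $\varepsilon\in(0,\frac12)$ and set
$$\gamma=\varepsilon/4,\qquad\delta=\gamma^2/12.$$
Let $p\ge\frac{\ln n}{2n}$ be small. The exponential factor in Proposition 3.1 is then bounded.

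Let $A$ be connected, of size $a<t$. By (3.1) with $\beta=\delta$ and Theorem 3.4, it is assembled with probability at most $Ke^{2\delta a}S(G[A])p^{a-1}$. Since $pa\le\delta$, we obtain
$$\mathbb P[A\text{ is assembled}]\le Ke^{\gamma^2a/4}\sum_{u\in A}\mathbb P[u\text{ is a seed of }G[A]].\tag{3.4}$$

Call a set *critical* if $|A|\ge t$ or $|N[A]|\ge(1-\gamma)/p$. Define
$$h(A,F)=\mathbb P\big[\text{the closure of $A$ under }\xi_x\le(1+2\varepsilon)|C|-F_x\text{ is }V\big].$$

**Lemma 3.5.** *For every state, $\mathbb P_{A,F}[A\cap L\neq\emptyset\text{ and }\langle A\rangle\text{ is critical}]\le Kh(A,F)$.*

*Proof.* If $|A|\ge t$, this follows from Proposition 3.1.

Next suppose that $A$ is critical and $|A|<t$. Let $E$ be the event that the closure in the definition of $h$ has size at least $2t/\varepsilon$. When $i$ vertices have been added, the rule accepts every $x\in\partial A$ with $\xi_x\le(1+2\varepsilon)i+2\varepsilon$. Until $2t/\varepsilon$ vertices have been added, at least $(1-2\gamma)/p$ vertices of $\partial A$ remain. Since $(1-2\gamma)(1+2\varepsilon)>1$, comparison with a supercritical branching process gives $\mathbb P[E]\ge c$.

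On $E$, this closure $C$ satisfies $(1+\varepsilon)\|C\|\le(1+2\varepsilon)|C|$. So it contains the closure under the rule of Proposition 3.1. By Harris's inequality, the probability on the right of that proposition is at most $h(A,F)/c$.

In general, explore from $A$, skipping the pairs of $F$, until a state $(A',F')$ with $A'$ critical is reached. Here $F'$ consists of the known non-blue pairs that leave $A'$. Generate this exploration from the labels. Then every vertex added is accepted by the rule for $h$. Given the exploration, the variables $\xi_x-(F'_x-F_x)$ for $x\notin A'$ are independent labels.

Thus the expectation of $h(A',F')$, on the event that such a state is reached, is at most $h(A,F)$. Apply the critical case to $(A',F')$. ∎

**Lemma 3.6.** *If $L\ne\emptyset$, then one of the following holds.*

1. *Some $v\in L$ has $\langle v\rangle$ critical.*
2. *There are compatible, assembled, non-critical sets $A$ and $B$ such that $A$ is closed and meets $L$, $B$ is closed in $G-A$, and $\langle A\cup B\rangle$ is critical.*

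*Proof.* Suppose that neither holds. Call a set *stable* if it is assembled, closed and non-critical. We show by induction that every assembled $S\subset L$ lies in a stable set. This is a contradiction for $S=L$.

A singleton $\{v\}$ lies in the stable set $\langle v\rangle$. Now let $S$ be the union of compatible assembled sets $S_1$ and $S_2$. Let $A\supset S_1$ be a maximal stable set, and let $A_2\supset S_2$ be stable. If $A_2\subset A$, we are done.

Otherwise some assembled set $B_0\subset A_2\setminus A$ is compatible with $A$. Indeed, if $A_2$ is disjoint from $A$, take $B_0=A_2$. If not, take a minimal set in the recursive decomposition of $A_2$ that meets both $A$ and its complement, and let $B_0$ be its part outside $A$.

Let $B$ be the closure of $B_0$ in $G-A$. Then $B\subset A_2$, so $B$ is non-critical. By the maximality of $A$, the set $\langle A\cup B\rangle$ is critical, so the second alternative holds. ∎

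For disjoint adjacent connected sets $A$ and $B$, let $F(A,B)$ consist of all pairs between $A$ and $\partial A\setminus B$, and all pairs between $B$ and $\partial B\setminus A$. For $u\in A$ and $w\in B$, put
$$f_q(u,w,A,B)=\mathbb P_q\big[\langle u\rangle_{G-w}=A\big]\ \mathbb P_q\big[\langle w\rangle_{G-A}=B\big]\ h_q\big(A\cup B,F(A,B)\big).$$
The subscripts give the rate and the graph in which each closure is taken. The next lemma replaces two starting vertices by one.

**Lemma 3.7.** *For every rate $q$ and every $k$,*
$$(1-e^{-q})\sum_{|A|+|B|=k}\ \sum_{u\in A,\,w\in B}f_q(u,w,A,B)\le4k^5\,\Lambda\big((1+2\varepsilon)q\big).$$

*Proof.* Fix $u$ and $w$, and take labels of rate $q$. Let $A$ be the closure of $u$ in $G-w$ under $\xi_x\le|C|$, and let $a=|A|$. Let $B$ be the closure of $w$ in $G-A$ under $\xi_x\le|C|+a\mathbf 1[x\in\partial A]$, and let $b=|B|$. Write $S=A\cup B$.

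Let $E_{u,w}$ be the event that $a+b=k$, that $A$ and $B$ are adjacent, and that the closure of $S$ under $\xi_x\le(1+2\varepsilon)|C|$ is $V$. By lack of memory, $\sum_{A,B}f_q(u,w,A,B)=\mathbb P[E_{u,w}]$. None of these objects depends on $\xi_u$ or $\xi_w$.

List $B$ in its order of addition, starting from $w$. Let $x$ be the first vertex in the list that lies in $\partial A$. Let $B'$ be the set of earlier vertices, and let $b'=|B'|$. If $b'\le a$, put $(r,r')=(u,w)$. Otherwise put $(r,r')=(w,u)$.

Impose the condition $\xi_{r'}\le1$, which multiplies the probability by $1-e^{-q}$. Then lower $\xi_x$ by an integer $j\in[0,k]$ so that it lies in $(0,1]$, and call the new labels $\xi'$. This translation does not decrease the density.

Under $\xi'$ and the rule $\xi'_z\le|C|$, the closure of $r$ contains $S$. To see this, note that it first acquires its own set, $A$ or $B'$. It then acquires $x$. Next it acquires the other of $A$ and $B'$, which is connected, is adjacent to $x$, and has labels at most $\min(a,b')$. Finally it acquires the rest of $B$ in order. Hence $r$ is a seed for the rule $\xi'_z\le(1+2\varepsilon)|C|$, and such a rule gives a seed with probability $\theta_r((1+2\varepsilon)q)$.

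It remains to show that, given $r$ and $\xi'$, there are at most $4k^5$ possibilities for $r'$, $x$, $j$ and which of the two cases occurred.

Build the closure of $r$ under $\xi'_z\le|C|$ in a fixed order. Let $y$ be the first vertex added outside $A$ in the first case, and outside $B$ in the second. It is among the first $k$ vertices added. In the first case $y=x$, since all other vertices of $\partial A$ have labels greater than $a$. In the second case $y\in A$, since all vertices of $\partial B\setminus A$ have labels greater than $b$.

Let $\ell=\max(1,\min(a,b'))$. The component of $y$ in $\{z:\xi'_z\le\ell\}$ contains both $x$ and $r'$. It lies inside $S$, because all labels on $\partial S$ exceed $\min(a,b)\ge\ell$.

So there are $2$ choices for the case, at most $k$ for each of $y$, $\ell$, $x$ and $r'$, and $k+1$ for $j$. ∎

### 3.6. Proofs of Theorems 1.2(1) and 1.3(1)

By Lemma 3.5, the first alternative of Lemma 3.6 has probability at most
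$$K\sum_vh(\{v\},\emptyset)=K\Lambda((1+2\varepsilon)p).$$

For the second alternative, fix disjoint adjacent connected non-critical sets $A$ and $B$, with sizes $a$ and $b$, and put $k=a+b$. Let $E_{A,B}$ be the event that they are assembled and compatible, that $A$ is closed, and that $B$ is closed in $G-A$.

Compatibility requires either a blue edge between $A$ and $B\setminus\partial A$, or that both sets are big. In the latter case $pab\ge1$. So in either case,
$$\mathbb P[E_{A,B}]\le pab\cdot\mathbb P[A\text{ is assembled}]\,e^{-pa|\partial A|}\cdot\mathbb P[B\text{ is assembled}]\,e^{-pb|\partial B\setminus A|}.$$
By (3.4), this is at most
$$Kpk^2e^{\gamma^2k/4}\sum_{u\in A,\,w\in B}\mathbb P_p[\langle u\rangle=A]\ \mathbb P_p[\langle w\rangle_{G-A}=B].$$
Put $q=(1+\gamma)p$. Both sets are non-critical, so by Lemma 2.2 each product in the sum is at most $4e^{-\gamma^2k/2}$ times its value at rate $q$. Also $\mathbb P_q[\langle u\rangle=A]\le\mathbb P_q[\langle u\rangle_{G-w}=A]$ and $h_p\le h_q$.

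The event $E_{A,B}$ says that no pair of $F(A,B)$ is blue, and otherwise concerns only pairs inside $A\cup B$. We may therefore apply Lemma 3.5 to the state $(A\cup B,F(A,B))$. By Lemma 3.7, the second alternative has probability at most
$$K\sum_kk^2e^{-\gamma^2k/4}\,p\sum_{a+b=k}\sum_{u,w}f_q(u,w,A,B)\le K\sum_kk^7e^{-\gamma^2k/4}\,\Lambda((1+2\varepsilon)q).$$
Thus $\Pi(p)\le K\Lambda((1+2\varepsilon)(1+\gamma)p)$. Since $\varepsilon$ was arbitrary, Theorem 1.2(1) follows.

If $p_*\Delta\to0$, then $\Lambda((1-\varepsilon/2)p_*)\to0$ by (2.2). Together with (2.1), this gives Theorem 1.3(1). ∎

## 4. Supercritical case: Proof of Theorems 1.2(2) and 1.3(2)

### 4.1. Repeated attempts

Suppose that in each induced subgraph $G'$ of $G$ certain sets are declared *good*, and that supersets of good sets are good. Consider the following procedure in continuous time.

Each vertex of the remaining graph $G'$ starts an *attempt* at rate $1$. The attempt explores from that vertex in $G'$. If the current set becomes good in $G'$, the procedure *succeeds* and stops. If the exploration ends first, its vertices are deleted. Every pair revealed by a failed attempt contains a deleted vertex, so each attempt sees a fresh blue graph.

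Let $I$ be an upper bound, over all $G'$ and $x$, for
$$\sum_v\mathbb P[\text{the attempt from $v$ deletes }x].$$
Then a given vertex is deleted by time $s$ with probability at most $Is$.

Fix any stopping rule for the exploration in $G$. Let $\mu(A)$ be the sum over $v$ of the probability that the exploration from $v$ is stopped with current set $A$.

**Lemma 4.1.** *Suppose that whenever $\mu(A)>0$, the probability that $A$ is not a good subset of the remaining graph at time $s$ is at most $w(A)Is$. Put $\Phi=\sum_A\mu(A)/(w(A)I)$. Then the procedure succeeds with probability at least $1-2/\sqrt\Phi$.*

*Proof.* At any time, the rate of success is at least the sum of $\mu(A)$ over the good subsets $A$ of the remaining graph. Let $\pi$ be the probability that the procedure never succeeds. For $u>0$, integrate the term for $A$ over $0\le s\le u/(w(A)I)$. This gives $1\ge u\Phi(\pi-u)$. Take $u=\Phi^{-1/2}$. ∎

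*Proof of Theorem 1.2(2).* Let $k=\min(n,\lceil p^{-2}\rceil)$. Call a set good if it has at least $k$ vertices, and stop the exploration at size $k$. By Lemma 2.3 we may take $I=k^2$, and we may take $w=k$. Then $\Phi\ge\Lambda(p)/k^3\to\infty$, so whp some closure $\langle v\rangle$ has size at least $k$.

Order the other vertices so that each is adjacent to $\langle v\rangle$ or to an earlier one, and sprinkle at rate $\varepsilon p$. The probability that one of them receives no blue edge to $\langle v\rangle$ or its predecessors is at most $\sum_{i\ge p^{-2}}e^{-\varepsilon pi}=o(1)$. ∎

### 4.2. Final stages

We now prove Theorem 1.3(2). Fix a small $\gamma>0$ and put $p=(1+\gamma)p_*$. By (2.2), $\Lambda(p)\ge e^{c/(p_*\Delta)}\to\infty$. If $p_*\Delta\ln(1/p_*)\to0$, then $p^6\Lambda(p)\to\infty$, and Theorem 1.2(2) applies.

Suppose instead that $G$ has vertex connectivity $\omega(\ln n)$. Run the procedure at blue rate $q=(1+\gamma)p$. Call a set good in $G'$ if its closed neighbourhood in $G'$ has size at least $(1-2\gamma)/q$. To define $\mu$, stop when $|N[C]|\ge(1-\gamma)/q$.

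By Lemmas 2.2 and 2.3 we may take $I=\sum_k2ke^{-\gamma^2k/2}=O(1)$. A set $A$ with $\mu(A)>0$ remains good unless one of its vertices, or a $\gamma$-fraction of $N[A]$, is deleted. So by Markov's inequality we may take $w(A)=|A|+1/\gamma$.

By Lemma 2.2, $\mu(A)$ is at least $\frac12e^{\gamma^2|A|/2}$ times its value at rate $p$. Those values sum to at least $\Lambda(p)$. Hence $\Phi\ge c\Lambda(p)\to\infty$, and whp we find a good set $A\subset\langle v\rangle$. Since $q\Delta\to0$, we have $|A|\to\infty$.

If $|A|<\gamma/q$, then $\partial A$ contains a set $U$ of $(1-3\gamma)/q$ vertices inside which no pair has been revealed. Sprinkle at rate $5\gamma q$. Since $(1-3\gamma)(1+5\gamma)>1$, whp the blue graph on $U$ has a component of size $\Omega(1/q)$, and this component receives a sprinkled edge to $A$. So in either case whp $|\langle v\rangle|=\Omega(1/q)$.

Sprinkle again, at rate $\gamma q$. Each vertex outside $\langle v\rangle$ now receives an edge to it independently, with probability bounded below. Sample the vertices inside $\langle v\rangle$ with the same probability, and let $X$ be the whole random set obtained.

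Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn [6] proved the following. If each vertex of a $\kappa$-connected graph is kept independently with probability at least $K\sqrt{\ln n/\kappa}$, then whp the kept vertices induce a connected graph.

So $X$ is whp connected. It is also whp dominating, since the minimum degree is $\omega(\ln n)$. Thus the new closure of $v$ contains $X$ and is dominating. By (2.1) the blue graph is whp connected, and then $v$ is a seed. The total rate used is $(1+O(\gamma))p_*$. ∎

### 4.3. Proof of Corollary 1.4

**Part (1).** The case $\Delta=o(\ln n/\ln\ln n)$ follows from $p_*=O(1/\ln n)$.

Now let $G$ be $\Delta$-regular with $\Delta=n^{o(1)}$. We claim that for a large constant $K_0$,
$$p_*\le p:=\frac{K_0\ln(\Delta\ln n)}{\Delta\ln n}.\tag{4.1}$$
Order $V$ as $x_1=v,x_2,\dots$, with connected initial segments, so that $U_j=N[\{x_1,\dots,x_{3j}\}]$ has at least $j\Delta$ vertices for all $j\le p^{-2}$. This is achieved by repeatedly adding a path to a vertex at distance $3$ from the current set.

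Let $s=5\ln(1/p)/p$, $j_1=\lceil3/(p\Delta)\rceil$ and $j_2=\lceil2s/\Delta\rceil$. The following decreasing events together make $v$ a seed.

- $\xi_{x_i}\le1$ for $i\le3j_1$, and $\xi_{x_i}\le1/p$ for $i\le3j_2$.
- For each positive integer $i\le1/p$, more than $i$ vertices of $U_{j_1}$ have labels at most $i$.
- At least $s$ vertices of $U_{j_2}$ have labels at most $1/p$.
- $\xi_{x_i}\le\max(i-1,s)$ for all $i$.

The first has probability $\exp(-O(\ln(1/p)/(p\Delta)))$. The second has probability bounded below, by comparison with a branching process. The last two hold whp. By Harris's inequality $\theta_v(p)\ge c\exp(-O(\ln n/K_0))\ge1/n$, which proves (4.1).

Thus $p_*\Delta\to0$. If $\Delta=\exp(o(\sqrt{\ln n}))$, then also $p_*\Delta\ln(1/p_*)\to0$. This covers vertex-transitive graphs with $\Delta\le\ln^2n$. For larger $\Delta$, use the fact that a connected vertex-transitive graph has connectivity at least $2(\Delta+1)/3$ [9, Theorem 3.4.2].

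**Part (2).** Suppose that $p\Delta=\Theta(1/\ln n)$. List $\langle v\rangle$ as $x_1,x_2,\dots$ in order of discovery. In round $i$, reveal the new pairs between $\{x_1,\dots,x_i\}$ and its undiscovered neighbours. There are at most $2i\Delta$ such pairs. So the number $Z_i$ of vertices discovered is conditionally dominated by a Poisson variable of mean $\mu_i=2ip\Delta$.

If $v$ is a seed, then $Z_1+\dots+Z_i\ge i$ for all $i\le k:=\lfloor1/(2p\Delta)\rfloor$. The weights $\ln(1/\mu_i)$ are non-negative and decreasing, so $\sum_{i\le k}(Z_i-1)\ln(1/\mu_i)\ge0$. The exponential Markov inequality gives
$$\theta_v(p)\le\exp\sum_{i\le k}(1-\mu_i+\ln\mu_i)=\exp\Big(-\frac{1-o(1)}{4p\Delta}\Big).$$
Hence $\Lambda\big(\frac{1-\varepsilon/2}{4\Delta\ln n}\big)\to0$. Now apply Theorem 1.2(1), or the disconnectedness of the blue graph if the rate is below $\frac{\ln n}{2n}$. ∎

## 5. Power-law networks: Proof of Theorem 1.5

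### 5.1. Graphs dominated by hubs

Let $G$ be connected with at most $n$ vertices. List them as $h_1,h_2,\dots$, with degrees $d_1\ge d_2\ge\cdots$.

**Theorem 5.1.** *Suppose that the following hold for some fixed $\beta\in(0,1)$.*

- **(H1)** *$p\le n^{-\beta}$, and at most $D:=p^{\beta-1}$ vertices have degree greater than $D$.*
- **(H2)** *$pd_i\to c_i<\infty$ for each $i$, where $c_1>0$ and $c_i\to0$ as $i\to\infty$.*
- **(H3)** *If $c_i>1$, then $p|N^2[h_i]|\to\infty$ and $p|N^3[h_i]|/\ln n\to\infty$.*

*Then $\Pi(p)\to1-\prod_i(1-\rho(c_i))$.*

*Proof.* Let $Q_i$ be the component of $h_i$ in the blue graph induced on $N[h_i]$. Call a vertex *high* if its degree exceeds $D$, and *low* otherwise.

*Upper bound.* Let $k=O(\ln n)$, and let $\lambda>0$ be a constant. Consider an induced subgraph with degrees at most $\lambda/p$. We count its connected $k$-sets that contain a given vertex $v$ and exactly $r$ other high vertices.

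There are at most $D^r$ choices for the high vertices. The remaining $k-1-r$ vertices form trees of low vertices hanging from these $r+1$ roots. Give each of them weight $z=kp/\lambda$. Since $zD\to0$, we have $z(1+2z)^D\le2z$. By induction on depth, the trees hanging at one low vertex have total weight at most $2z$. So the forests have total weight at most $(1+2z)^{(r+1)\lambda/p}\le e^{2k(r+1)}$.

Hence there are at most $D^rz^{-(k-1-r)}e^{2k(r+1)}$ such sets. Each is percolating with probability at most $(kp)^{k-1}$. The expected number of percolating ones is therefore at most
$$\lambda^{k-1-r}(kp^\beta)^re^{2k(r+1)}.\tag{5.1}$$

Let $k_0=\lfloor a\ln n\rfloor$, where $a>0$ is small in terms of $\beta$ and $c_1$. We claim that for each fixed $i$, whp every percolating set of size at most $2k_0$ containing $h_i$ lies in $N[h_i]$.

Take $\lambda=c_1+1$. The terms of (5.1) with $r\ge1$ sum to at most $n^{-\beta^2+O(a)}=o(1)$. If $r=0$ and the set is not inside $N[h_i]$, remove a vertex of the set farthest from $h_i$. The rest is connected, and the removed vertex is one of at most $kD$ neighbours of its low vertices. These sets contribute at most $k^2p^\beta\lambda^{k-2}e^{2k}$, which also sums to $o(1)$. This proves the claim.

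Next choose a constant $\lambda>0$ with $(\lambda e^2)^{k_0}\le n^{-2}$, and choose $\ell$ with $c_{\ell+1}<\lambda$. Sum (5.1) over $v$, $r$ and $k\in[k_0,2k_0]$. This shows that whp no percolating set with size in $[k_0,2k_0]$ avoids $h_1,\dots,h_\ell$.

If the process percolates, then there is a percolating set with size in this range. So, up to an event of probability $o(1)$, percolation implies that $|Q_i|\ge k_0$ for some $i\le\ell$. These events are increasing, and their probabilities tend to $\rho(c_i)$. Harris's inequality gives the upper bound.

*Lower bound.* First use the rate $(1-\gamma)p$. For each of the finitely many $i$ with $(1-\gamma)c_i>1$, the vertex $h_i$ lies in the giant blue component of $N[h_i]$ with probability tending to $\rho((1-\gamma)c_i)$.

These events are asymptotically independent. Indeed, up to an arbitrarily small error they are determined by exploring a bounded number of vertices of each $Q_i$, and whp these explorations are disjoint.

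Suppose that one of them holds for $h=h_i$, so that $|\langle h\rangle|=\Omega(1/p)$. Sprinkle four times, each at rate $\gamma p/4$.

1. Each neighbour of $h$ joins the closure independently, with probability bounded below. Assign each vertex at distance $2$ from $h$ to one such neighbour. Each neighbour is assigned at most $d_1=O(1/p)$ vertices. By Chebyshev's inequality and (H3), whp $|N[\langle h\rangle]|=\omega(1/p)$.
2. After the second sprinkling, whp $|\langle h\rangle|=\omega(1/p)$.
3. Each vertex now receives a blue edge to $\langle h\rangle$ with probability $1-o(1)$. So each vertex of $N^3[h]$ joins with probability $1-o(1)$, and by (H3) whp $|\langle h\rangle|=\omega(\ln n/p)$.
4. Whp every remaining vertex receives a blue edge to $\langle h\rangle$, and then $h$ is a seed.

Let $\gamma\to0$. ∎

It remains to check (H1)–(H3) for the two models. It suffices to do so in probability, by passing to almost surely convergent subsequences.

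### 5.2. Preferential attachment

We use the model $G^n_m$ of Bollobás and Riordan [3], ignoring loops and repeated edges. They proved that it is whp connected for $m\ge2$.

Their description by random chords can be written as follows. Vertex $j$ owns the interval $(\sqrt{\Gamma_{m(j-1)}},\sqrt{\Gamma_{mj}}]$, whose length we call $w_j$. Independently for each $i\le mn$, the $i$-th edge joins $\lceil i/m\rceil$ to the owner of a uniform point of $[0,\sqrt{\Gamma_i}]$.

Condition on $(\Gamma_i)$. Almost surely $\Gamma_i\sim i$ and $w_j=O(\ln(j+1)/\sqrt j)$. Also, a fixed positive proportion of the vertices $j$ in each large dyadic interval have $w_j\ge1/(4\sqrt j)$.

The number of later neighbours of $j$ is a sum of independent indicators. Its mean is at most $(2+o(1))w_j\sqrt{mn}$, with equality for fixed $j$. Chernoff's bound gives (H1) with $\beta=1/5$. It also gives (H2), with $(c_i)$ the decreasing rearrangement of $(c\zeta_j)$.

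For (H3), let $X\subset[1,2^i)$ have total length $w(X)=\Omega(1)$, where $n^{1/4}\le2^i\le n/2$. Each vertex of $[2^i,2^{i+1})$ independently sends its first edge to $X$ with probability $\Omega(w(X)2^{-i/2})$. So, except with superpolynomially small probability, $X$ has $\Omega(w(X)2^{i/2})$ neighbours in this interval, and their total length is $\Omega(w(X))$.

Fix a vertex $h$. Summing over dyadic intervals, its neighbours in $[n^{1/4},n^{1/2}]$ have total length $\Omega(\ln n)$. Their neighbours in $(n^{1/2},n^{3/4}]$ have total length $\Omega(\ln^2n)$. Applying the same estimate in the last complete dyadic interval gives
$$|N^2[h]|=\Omega(\sqrt n\ln n),\qquad|N^3[h]|=\Omega(\sqrt n\ln^2n).$$
This proves (H3), and hence Theorem 1.5(1).

### 5.3. Hyperbolic random graphs

Let $R=2\ln(n/\nu)$. Place $n$ independent points in a hyperbolic disc of radius $R$, with uniform angles and radial density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$. Join two points if their distance is at most $R$. The *central component* is the component of the innermost point.

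We use two estimates of Gugelmann, Panagiotou and Peter [11, Lemma 3.2], valid as $r\to\infty$. A point has radius at most $r$ with probability $(1+o(1))e^{-\alpha(R-r)}$. It is adjacent to a given point of radius $r$ with probability $(1+o(1))\frac{4\alpha}{\pi(2\alpha-1)}e^{-r/2}$.

Let $r_1<r_2<\cdots$ be the radii. Then $(ne^{-\alpha(R-r_i)})_i$ converges in distribution to $(\Gamma_i)_i$. Chernoff's bound gives (H2) with $c_i=c\zeta_i$. With $\beta=1/4$, the expected number of degrees above $D$ is $O(nD^{-2\alpha})=O(n^{1/4})=o(D)$. This gives (H1).

For fixed $i$, whp $r_i<R/2$, since $\alpha<1$. So $h_i$ lies in the central component, and it is adjacent to all of the $\Theta(n^{1-\alpha})$ points with radius in $[R/4,R/2]$. The distance between points with radii $r,r'$ at angle $\vartheta$ has hyperbolic cosine
$$\cosh(r-r')+(1-\cos\vartheta)\sinh r\sinh r'.$$
So each of those points is adjacent to every point within angle $e^{-R/4}=\Theta(n^{-1/2})$ of it.

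Their angles are independent, so whp these arcs cover a total angle of $\Omega(n^{1/2-\alpha})$. Hence $|N^2[h_i]|=\Omega(n^{3/2-\alpha})$. Since
$$\frac32-\alpha-\frac1{2\alpha}=\frac{(1-\alpha)(2\alpha-1)}{2\alpha}>0,$$
condition (H3) holds. This proves Theorem 1.5(2). ∎

## 6. Concluding remarks

### 6.1. The remaining graphs

Theorem 1.2 places the threshold of every graph, up to a factor $1+o(1)$, between the densities at which $\Lambda(p)$ is of constant order and of order $p^{-7}$. We have not located it more precisely in general for graphs that have both very high degrees and small cuts. There, many seeds may depend on the same bottleneck, and a first moment can be misleading.

We conjecture that for every connected graph, $\Pi(p)$ is at most $K(\varepsilon)$ times the probability that a seed exists at density $(1+\varepsilon)p$.

### 6.2. The critical window

Our argument gives no useful control of $K(\varepsilon)$ as $\varepsilon\to0$. A first step towards the width of the window on general graphs would be to find the true order of the error term $e^{o(k)}$ in Theorem 3.4.

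### 6.3. Other random graph models

We have used throughout that the blue graph is binomial. It would be interesting to find the threshold when both graphs have heavy-tailed degrees, especially when their hubs are correlated.
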